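\documentclass[nointlimits]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{W^m_RX(\rn)}
\newcommand*\dd{\mathop{}\!\mathrm{d}}

\title[Compact embeddings of radially symmetric functions]{A short proof of
the compactness criterion for Sobolev embeddings of radially symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30}
\keywords{Radial lemma, compact Sobolev embeddings, rearrangement-invariant
spaces, Ehrling inequality}

\begin{document}

\begin{abstract}
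Mihula characterized the pairs of rearrangement-invariant spaces $X$ and $Y$ for
which the radially symmetric functions in $W^mX(\rn)$ are compactly embedded in
$Y(\rn)$. We give a short proof of his theorem, for all orders $m$ and all spaces
$X$ and $Y$. Its five local alternatives are shown to be a single condition.
Sufficiency then follows from one pointwise inequality, obtained by integrating by
parts along rays, and necessity from superpositions of dilated bump functions. The
proof uses neither duality, optimal target spaces, nor almost compact embeddings,
and the only Sobolev embedding it needs is Rellich's theorem in $W^{1,1}$.
\end{abstract}

\maketitle

\section{Introduction}

Translations prevent $W^{1,p}(\rn)$ from being compactly embedded in any Lebesgue
space. Strauss \cite{Strauss} and Lions \cite{Lions} showed that radial symmetry
restores compactness when $n\geq2$. Their argument has two parts. A \emph{radial
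lemma} shows that a radially symmetric function in $W^{1,p}(\rn)$ decays at least
like $|x|^{-(n-1)/p}$, and the Rellich--Kondrachov theorem deals with a large ball.
An Orlicz version of this argument was given in \cite{AFS}.

Mihula \cite{Mihula} settled the question for the embedding
\begin{equation}\label{E:emb}
\W\hookrightarrow Y(\rn),
\end{equation}
where $X$ and $Y$ are arbitrary rearrangement-invariant (r.i.) spaces and the
subscript $R$ indicates radial symmetry. To state his result, let $\varphi_X$ and
$\varphi_Y$ be the fundamental functions (see Section~\ref{S:prel} for the
notation), and let $\F$ be the set of nonincreasing functions
$f\colon(0,\infty)\to[0,\infty)$ with $\|f\|_X\leq1$. For $a>0$, put
\begin{gather*}
H_af(t)=\chi_{(0,a)}(t)\int_t^a f(s)s^{\frac mn-1}\dd s,\\
\G(a)=\sup_{f\in\F}\|f\chi_{(a,\infty)}\|_Y,
\qquad
\LL(a)=\sup_{f\in\F}\|H_af\|_Y.
\end{gather*}
Both suprema may be infinite. The function $\G$ is nonincreasing and $\LL$ is
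nondecreasing.

\begin{theorem}[{\cite[Theorem~1.1]{Mihula}}]\label{T:main}
Let $m\geq1$ and $n\geq2$ be integers, and let $X(\rn)$ and $Y(\rn)$ be r.i.\
spaces. Then \eqref{E:emb} holds and is compact if and only if
\begin{equation}\label{E:global}
\lim_{a\to\infty}\G(a)=0
\end{equation}
and one of the following five alternatives occurs:
\begin{enumerate}
\item[(A1)] $\varphi_Y(0^+)=0$, $m<n$, and
$\displaystyle\lim_{a\to0^+}\sup_{f\in\F}\|\chi_{(0,a)}H_1f\|_Y=0$;
\item[(A2)] $\varphi_Y(0^+)=0$ and $m\geq n$;
\item[(B1)] $\varphi_Y(0^+)>0$, $m<n$, and
$\displaystyle\lim_{a\to0^+}\sup_{f\in\F}\int_0^af(s)s^{\frac mn-1}\dd s=0$;
\item[(B2)] $\varphi_Y(0^+)>0$, $m=n$, and
$\displaystyle\lim_{a\to0^+}a/\varphi_X(a)=0$;
\item[(B3)] $\varphi_Y(0^+)>0$ and $m>n$.
\end{enumerate}
\end{theorem}

In \cite{Mihula}, the suprema in (A1) and (B1) run over the functions
$(f\chi_{(0,1)})^*$ of norm at most one. They are the same suprema, because only
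values on $(0,1)$ enter. These two conditions come from the work of Kerman and
Pick \cite{KP} on bounded domains; see also \cite{Sl15}. Condition
\eqref{E:global} was introduced in \cite{Mihula}. It is studied further in
\cite{MP}, which also contains an abstract compactness principle based on it.

The proof in \cite{Mihula}, the only one we know of, estimates tails by a
decomposition into shells, cutoff functions, and a norm inequality for averages.
On balls it passes through a reduction principle, the optimal target space, and
almost compact embeddings \cite{Sl12}. It also relies on results of the type proved
in \cite{KP,Sl15}, both to restrict the Hardy operator to monotone functions and to
treat targets that are locally $L^\infty$.

Our aim is to prove Theorem~\ref{T:main} without these tools. We first observe that
the five alternatives together say exactly that
\begin{equation}\label{E:local}
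\lim_{a\to0^+}\LL(a)=0.
\end{equation}
After that, no cases need to be distinguished. Sufficiency is a consequence of the
following inequality of Ehrling type (cf.~\cite{Ehrling}).

\begin{proposition}\label{P:Ehrling}
Let $m$, $n$, $X$, and $Y$ be as in Theorem~\ref{T:main}. There is a constant
$C=C(m,n)$ such that, whenever $0<h\leq\delta\leq1\leq R$ and $u\in\W$,
\begin{equation}\label{E:Ehrling}
\begin{split}
\|u\|_Y&\leq C\big(\LL(|B_{2\delta}|)+\delta^{1-n}\LL(h)+\G(R^{n-1})\big)
\|u\|_{W^mX}\\
&\quad+Ch^{-n}\varphi_Y(R^n)\|u\|_{L^1(B_{R+1})}.
\end{split}
\end{equation}
\end{proposition}

The three terms in parentheses correspond to the regions $|x|<\delta$,
$\delta\leq|x|<R$, and $|x|\geq R$. In each of them we apply the same pointwise
inequality, which is Sobolev's integral representation (see
\cite[Chapter~3]{Burenkov}) along a ray. At infinity it gives the radial lemma
$|u(x)|\leq C\|u\|_{W^mX}/\varphi_X(|x|^{n-1})$. Thus the scheme of Strauss and
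Lions works for general r.i.\ spaces, with the fundamental function taking the
place of the exponent. As in \cite{Mihula}, the decay comes from the growing volume
of shells of fixed width.

Near the origin, one has to pass from $|\nabla^mu|$ to a monotone function. General
theorems of this kind are proved in \cite[Section~9]{CPS} and \cite{Pesa} by
duality and averaging. For our power kernel it is enough to average over dyadic
annuli and then rearrange. For necessity we use, as in \cite{Mihula}, bounded
sequences that tend to zero almost everywhere. We build them from dilated bumps
instead of iterated integrals, so that all their derivatives have pointwise bounds.

Section~\ref{S:prel} lists the textbook facts on which the proof rests.
Sections~\ref{S:space} and~\ref{S:balls} contain the estimates and the test
functions, first at infinity and then on balls. They are combined in
Section~\ref{S:proof}, and Section~\ref{S:example} works out the case of Lebesgue
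spaces. We do not revisit the weighted embeddings or the Lorentz--Zygmund examples
of \cite{Mihula}.

\section{Preliminaries}\label{S:prel}

From now on, $m$, $n$, $X$, and $Y$ are as in Theorem~\ref{T:main}. We write
$A\lesssim B$ if $A\leq CB$ with $C$ depending only on $m$ and $n$, and
$A\approx B$ if also $B\lesssim A$. The open ball of radius $r$ about the origin is
$B_r$, and $\omega_n=|B_1|$.

\subsection{Rearrangement-invariant spaces}
We use the definitions of \cite[Chapters~1 and~2]{BS}, as does \cite{Mihula}. In
particular, an r.i.\ space $Z(\rn)$ is complete, its norm is monotone,
$0\leq v_j\nearrow v$ implies $\|v_j\|_Z\nearrow\|v\|_Z$, and every sequence that
converges in norm has a subsequence converging a.e.\ to the same limit. There is an
r.i.\ norm on $(0,\infty)$, which we also denote by $\|\cdot\|_Z$, such that
$\|v\|_Z=\|v^*\|_Z$, where $v^*$ is the nonincreasing rearrangement of $v$
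\cite[Chapter~2, Theorem~4.10]{BS}.

The fundamental function $\varphi_Z(t)=\|\chi_{(0,t)}\|_Z$ is nondecreasing, and so
is $t/\varphi_Z(t)$ \cite[Chapter~2, Corollary~5.3]{BS}. Hence
\begin{equation}\label{E:quasi}
\min\{1,\lambda\}\varphi_Z(t)\leq\varphi_Z(\lambda t)
\leq\max\{1,\lambda\}\varphi_Z(t)\qquad(\lambda,t>0).
\end{equation}
Dilation by $\lambda$ has norm at most $\max\{1,\lambda\}$ on $Z(0,\infty)$
\cite[Chapter~3, Proposition~5.11]{BS}, and $x\mapsto\omega_n|x|^n$ preserves
measure. So for every $\kappa>0$ that depends only on $n$,
\begin{equation}\label{E:transfer}
\big\|g(\kappa|x|^n)\big\|_{Z(\rn)}\approx\|g\|_{Z(0,\infty)}.
\end{equation}
If $E_k$ are countably many disjoint sets of finite positive measure, in $\rn$ or
in $(0,\infty)$, then \cite[Chapter~2, Theorem~4.8]{BS}
\begin{equation}\label{E:average}
\Big\|\sum_k\Big(\frac1{|E_k|}\int_{E_k}|v|\Big)\chi_{E_k}\Big\|_Z\leq\|v\|_Z.
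\end{equation}
For a single set $E$, this reads
\begin{equation}\label{E:mean}
\frac1{|E|}\int_E|v|\leq\frac{\|v\|_Z}{\varphi_Z(|E|)}.
\end{equation}
In particular, $f(t)\leq1/\varphi_X(t)$ for $f\in\F$. Finally, cutting $v^*$ at a
point $a>0$ gives
\begin{equation}\label{E:split}
\|v\|_Y\leq\varphi_Y(a)\|v\|_{L^\infty}+\|v^*\chi_{(a,\infty)}\|_Y.
\end{equation}

\subsection{Sobolev spaces}
Let $\nabla^ku$ be the vector of weak derivatives of $u$ of order $k$, and let
$D^mu=(\nabla^1u,\dots,\nabla^mu)$. The space $\W$ consists of the radially
symmetric, $m$ times weakly differentiable functions $u$ for which
\begin{equation*}
\|u\|_{W^mX}=\|u\|_X+\big\||D^mu|\big\|_X<\infty.
\end{equation*}
By \eqref{E:mean}, restriction maps $\W$ boundedly into $W^{m,1}(B_r)$ for every
$r>0$. Rellich's theorem states that $W^{1,1}(B_r)$ is compactly embedded in
$L^1(B_r)$ \cite[Theorem~6.3]{AF}.

\section{Radially symmetric functions on the entire space}\label{S:space}

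We begin with the pointwise inequality. It is the only place where the symmetry of
a given function is used.

\begin{proposition}\label{P:pointwise}
Let $u\in\W$ and $h>0$. For a.e.\ $x$ with $|x|<h$,
\begin{equation}\label{E:near}
|u(x)|\lesssim h^{-n}\int_{B_{2h}}|u|
+\int_{|x|<|y|<2h}|\nabla^mu(y)|\,|y|^{m-n}\dd y.
\end{equation}
For a.e.\ $x$ with $|x|\geq h$, the shell $S=\{y:|x|<|y|<|x|+h\}$ satisfies
$|S|\approx h|x|^{n-1}$ and
\begin{equation}\label{E:far}
|u(x)|\lesssim\frac1{|S|}\int_S|u|+\frac{h^m\|u\|_{W^mX}}{\varphi_X(|S|)}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a smooth $\eta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$
on $[1,\infty)$, and let $K(s)=\eta(s/h)s^{m-1}/(m-1)!$. Then $K^{(m)}=0$ on
$[0,h/2]$ and $|K^{(m)}|\lesssim1/h$ on $[0,h]$. For smooth $g$, integrating by
parts $m$ times gives
\begin{equation*}
g(0)=-\int_0^hgK^{(m)}+(-1)^m\int_0^hg^{(m)}K.
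\end{equation*}
If $u$ is smooth, apply this to $g(s)=u((|x|+s)\theta)$, where $|\theta|=1$. By
symmetry, $g(0)=u(x)$. Integrating over $\theta$, we get
\begin{equation}\label{E:ray}
|u(x)|\lesssim\frac1h\int_{|x|+\frac h2<|y|<|x|+h}\frac{|u(y)|}{|y|^{n-1}}\dd y
+\int_S\frac{(|y|-|x|)^{m-1}}{|y|^{n-1}}|\nabla^mu(y)|\dd y.
\end{equation}
For general $u$, convolve with radial mollifiers. The resulting radial functions
tend to $u$ a.e.\ and in $W^{m,1}_{\mathrm{loc}}$, and the weights in
\eqref{E:ray} are bounded for fixed $x\neq0$. Hence \eqref{E:ray} holds for
a.e.~$x$.

If $|x|<h$, then \eqref{E:near} follows by using $|y|>h/2$ in the first integral
and $|y|-|x|\leq|y|$ in the second. If $|x|\geq h$, then $|y|\approx|x|$ on $S$, so
$|S|\approx h|x|^{n-1}$ and the right-hand side of \eqref{E:ray} is
$\lesssim|S|^{-1}\int_S(|u|+h^m|\nabla^mu|)$. Now \eqref{E:mean} gives
\eqref{E:far}.
\end{proof}

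The tail estimate (cf.~\cite[Proposition~1.2]{Mihula}) follows at once.

\begin{proposition}\label{P:tail}
For $R\geq1$ and $u\in\W$,
\begin{equation*}
\|u\chi_{\rn\setminus B_R}\|_Y\lesssim\G(R^{n-1})\|u\|_{W^mX}.
\end{equation*}
\end{proposition}

\begin{proof}
Testing $\G(a)$ with $f=\chi_{(0,2a)}/\varphi_X(2a)$, as in
\cite[Proposition~3.2]{Mihula}, and using \eqref{E:quasi}, we obtain
\begin{equation}\label{E:Glower}
\frac{\varphi_Y(a)}{\varphi_X(a)}\leq2\G(a)\qquad(a>0).
\end{equation}
Let $\|u\|_{W^mX}=1$, $v=u\chi_{\rn\setminus B_R}$, and $a=R^{n-1}$. By
\eqref{E:far} with $h=1$, \eqref{E:mean}, and \eqref{E:quasi}, we have
$\|v\|_{L^\infty}\lesssim1/\varphi_X(a)$. Since $v^*\in\F$, \eqref{E:split} yields
$\|v\|_Y\lesssim\varphi_Y(a)/\varphi_X(a)+\G(a)\leq3\G(a)$.
\end{proof}

The next functions will show that \eqref{E:global} is necessary.

\begin{proposition}\label{P:testinfty}
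For $f\in\F$ and $a\geq1$, there is a smooth radially symmetric function $u$ that
vanishes for $|x|^n\leq a/2$ and satisfies
\begin{equation*}
\|u\|_{W^mX}\lesssim1,\qquad\|f\chi_{(2a,\infty)}\|_Y\lesssim\|u\|_Y.
\end{equation*}
\end{proposition}

\begin{proof}
Fix a smooth radial $\psi\colon\rn\to[0,1]$ equal to $1$ for $1\leq|x|^n\leq2$ and
to $0$ for $|x|^n\notin(\frac12,4)$. Define
\begin{equation*}
u(x)=\int_a^\infty f(s)\psi(s^{-1/n}x)\frac{\dd s}s,
\end{equation*}
and write $t=|x|^n$. Only $s\in(t/4,2t)$ contribute, so $u$ is smooth and vanishes
for $t\leq a/2$. Each differentiation produces a factor $s^{-1/n}\leq1$. As $f$ is
nonincreasing, $|\nabla^ku(x)|\lesssim f(t/4)$ for $0\leq k\leq m$. If $t>2a$, then
$u(x)\geq\int_{t/2}^tf(s)\dd s/s\geq f(t)\log2$. Both norm estimates now follow
from \eqref{E:transfer}.
\end{proof}

\section{Estimates on balls}\label{S:balls}

\subsection{The local condition}
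Take $f=\chi_{(0,a)}/\varphi_X(a)$. Then $H_af\gtrsim a^{m/n}/\varphi_X(a)$ on
$(0,a/2)$, so by \eqref{E:quasi},
\begin{equation}\label{E:Llower}
a^{\frac mn}\frac{\varphi_Y(a)}{\varphi_X(a)}\lesssim\LL(a)\qquad(a>0).
\end{equation}

\begin{proposition}\label{P:cases}
Condition \eqref{E:local} holds if and only if one of \textup{(A1)},
\textup{(A2)}, \textup{(B1)}, \textup{(B2)}, \textup{(B3)} does.
\end{proposition}

\begin{proof}
Let $m\geq n$. For $f\in\F$, \eqref{E:mean} gives
$H_af\leq\chi_{(0,a)}a^{m/n}/\varphi_X(a)$. Together with \eqref{E:Llower}, this
shows that
\begin{equation*}
\LL(a)\approx a^{\frac mn-1}\cdot\varphi_Y(a)\cdot\frac a{\varphi_X(a)}.
\end{equation*}
All three factors are nondecreasing. So \eqref{E:local} holds exactly when one of
them tends to zero, that is, when (A2), (B2), or (B3) holds.

Let $m<n$ and $\varphi_Y(0^+)>0$. If $g$ vanishes outside $(0,1)$, then
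\begin{equation*}
\varphi_Y(0^+)\|g\|_{L^\infty}\leq\|g\|_Y\leq\varphi_Y(1)\|g\|_{L^\infty}.
\end{equation*}
Since $\|H_af\|_{L^\infty}=\int_0^af(s)s^{m/n-1}\dd s$, \eqref{E:local} is
equivalent to (B1).

Let $m<n$ and $\varphi_Y(0^+)=0$. For $0<a<b<1$ and $f\in\F$,
\begin{equation*}
H_af\leq\chi_{(0,a)}H_1f\leq H_bf+\tfrac nmf(b)\chi_{(0,a)},
\end{equation*}
and therefore
\begin{equation*}
\LL(a)\leq\sup_{f\in\F}\|\chi_{(0,a)}H_1f\|_Y
\leq\LL(b)+\frac nm\,\frac{\varphi_Y(a)}{\varphi_X(b)}.
\end{equation*}
Letting first $a\to0^+$ and then $b\to0^+$ shows that \eqref{E:local} is equivalent
to (A1).
\end{proof}

\subsection{The upper bound and the test functions}

\begin{proof}[Proof of Proposition~\ref{P:Ehrling}]
Assume that $\|u\|_{W^mX}=1$, and put
\begin{equation*}
N=h^{-n}\varphi_Y(R^n)\|u\|_{L^1(B_{R+1})}.
\end{equation*}
In view of Proposition~\ref{P:tail}, it remains to estimate $u$ on $B_\delta$ and
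on $B_R\setminus B_\delta$.

\emph{The ball $B_\delta$.} For $k\geq0$, let
$A_k=B_{2^{1-k}\delta}\setminus B_{2^{-k}\delta}$ and $a_k=|A_k|$, and let $c_k$ be
the mean of $|\nabla^mu|$ over $A_k$. By \eqref{E:average}, the function
\begin{equation*}
f=\Big(\sum_{k\geq0}c_k\chi_{A_k}\Big)^*
\end{equation*}
belongs to $\F$. Moreover, $f\geq(c_k\chi_{A_k})^*=c_k$ on $(0,a_k)$. Since
$a_{k+1}=2^{-n}a_k$ and $|y|^n\approx a_k$ on $A_k$,
\begin{equation*}
\int_{A_k}|\nabla^mu(y)|\,|y|^{m-n}\dd y\lesssim c_ka_k^{\frac mn}
\lesssim\int_{a_{k+1}}^{a_k}f(s)s^{\frac mn-1}\dd s.
\end{equation*}
If $A_k$ meets $\{y:|y|>|x|\}$, then $a_{k+1}>\kappa|x|^n$, where
$\kappa=2^{-n}(1-2^{-n})\omega_n$. Summing over these $k$ and applying
\eqref{E:near} with $\delta$ in place of $h$, we obtain
\begin{equation*}
|u(x)|\lesssim\delta^{-n}\|u\|_{L^1(B_{2\delta})}
+(H_{|B_{2\delta}|}f)(\kappa|x|^n)\quad\text{for a.e.\ $x\in B_\delta$}.
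\end{equation*}
By \eqref{E:transfer} and \eqref{E:quasi},
$\|u\chi_{B_\delta}\|_Y\lesssim N+\LL(|B_{2\delta}|)$.

\emph{The annulus $B_R\setminus B_\delta$.} Let $v=u\chi_{B_R\setminus B_\delta}$.
For $x$ in the annulus, the shell $S$ in \eqref{E:far} lies in $B_{R+1}$, and
$|S|\gtrsim h\delta^{n-1}\geq h^n$. By \eqref{E:quasi},
$\varphi_X(|S|)\gtrsim\delta^{n-1}\varphi_X(h)$. Hence
\begin{equation*}
\|v\|_{L^\infty}\lesssim h^{-n}\|u\|_{L^1(B_{R+1})}
+\delta^{1-n}\frac{h^m}{\varphi_X(h)}.
\end{equation*}
Also, $v^*\chi_{(h,\infty)}\leq h^{-1}\|u\|_{L^1(B_R)}\chi_{(0,|B_R|)}$ by
Chebyshev's inequality. We insert these two bounds in \eqref{E:split} with $a=h$,
and then use $h^m\leq h^{m/n}$ and \eqref{E:Llower}:
\begin{equation*}
\|v\|_Y\lesssim N+\delta^{1-n}h^m\frac{\varphi_Y(h)}{\varphi_X(h)}
\lesssim N+\delta^{1-n}\LL(h).\qedhere
\end{equation*}
\end{proof}

The local counterpart of Proposition~\ref{P:testinfty} uses a bump that is constant
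near the origin.

\begin{proposition}\label{P:testzero}
For $f\in\F$ and $0<b<a\leq1$, there is a smooth radially symmetric function $u$
that vanishes for $|x|^n\geq2a$ and satisfies
\begin{equation*}
\|u\|_{W^mX}\lesssim1,\qquad\|H_a(f\chi_{(b,\infty)})\|_Y\lesssim\|u\|_Y.
\end{equation*}
\end{proposition}

\begin{proof}
Fix a smooth radial $\zeta\colon\rn\to[0,1]$ equal to $1$ for $|x|^n\leq1$ and to
$0$ for $|x|^n\geq2$. Define
\begin{equation*}
u(x)=\int_b^af(s)s^{\frac mn}\zeta(s^{-1/n}x)\frac{\dd s}s,
\end{equation*}
and write $t=|x|^n$. This function is smooth, vanishes for $t\geq2a$, and satisfies
$u(x)\geq H_a(f\chi_{(b,\infty)})(t)$. Only $s>t/2$ contribute, so
$u(x)\leq\frac nmf(t/2)$. For $1\leq k\leq m$, only $s\in(t/2,t)$ contribute to
$\nabla^ku(x)$, and $s^{(m-k)/n}\leq1$. Thus
\begin{equation*}
|\nabla^ku(x)|\lesssim\int_{t/2}^tf(s)\frac{\dd s}s\leq f(t/2).
\end{equation*}
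Both norm estimates now follow from \eqref{E:transfer}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:cases}, we have to show that \eqref{E:emb} holds and is
compact if and only if \eqref{E:global} and \eqref{E:local} hold.

\emph{Sufficiency.} Given $\varepsilon>0$, choose $\delta$ small, then $h$ small,
and $R$ large in Proposition~\ref{P:Ehrling}. Since $n\geq2$, conditions
\eqref{E:global} and \eqref{E:local} allow us to do this so that
\begin{equation}\label{E:final}
\|u\|_Y\leq\varepsilon\|u\|_{W^mX}+C_\varepsilon\|u\|_{L^1(B_{R+1})}
\quad\text{for all $u\in\W$}.
\end{equation}
In particular, \eqref{E:emb} holds. Let $\|u_j\|_{W^mX}\leq1$ for $j\in\N$, with
$u_j$ radially symmetric. By Rellich's theorem and a diagonal argument, a
subsequence converges in $L^1$ on every ball. Along this subsequence,
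\eqref{E:final} gives $\limsup_{i,j\to\infty}\|u_i-u_j\|_Y\leq2\varepsilon$ for
every $\varepsilon>0$. So the subsequence converges in $Y(\rn)$.

\emph{Necessity.} Suppose that \eqref{E:global} fails. As $\G$ is monotone, there
are $\varepsilon>0$ and $f_j\in\F$ with
$\|f_j\chi_{(2j,\infty)}\|_Y>\varepsilon$ for all $j\in\N$. Let $u_j$ be given by
Proposition~\ref{P:testinfty} with $f=f_j$ and $a=j$.

Suppose instead that \eqref{E:local} fails. Then there are $\varepsilon>0$ and
$f_j\in\F$ with $\|H_{1/j}f_j\|_Y>\varepsilon$ for all $j\in\N$. By monotone
convergence, $\|H_{1/j}(f_j\chi_{(b_j,\infty)})\|_Y>\varepsilon$ for some
$b_j\in(0,1/j)$. Let $u_j$ be given by Proposition~\ref{P:testzero} with $f=f_j$,
$a=1/j$, and $b=b_j$.

In either case, $\{u_j\}$ is bounded in $\W$, tends to zero at every $x\neq0$, and
satisfies $\|u_j\|_Y\gtrsim\varepsilon$. A subsequence converging in $Y(\rn)$ would
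have limit zero, which is impossible. Hence \eqref{E:emb} is not a compact
embedding.
\end{proof}

\section{An example}\label{S:example}

Let $X=L^p$ and $Y=L^q$, where $p,q\in[1,\infty]$, and put
$\gamma=\frac1p-\frac1q$. By \eqref{E:Glower} and \eqref{E:Llower},
$\G(a)\gtrsim a^{-\gamma}$ and $\LL(a)\gtrsim a^{m/n-\gamma}$. On the other hand,
every $f\in\F$ satisfies $f(t)\leq t^{-1/p}$. This and Minkowski's integral
inequality give
\begin{equation*}
\G(a)\leq\|t^{-1/p}\|_{L^q(a,\infty)},\qquad
\LL(a)\leq\int_0^as^{\frac mn-\gamma-1}\dd s.
\end{equation*}
So $W^m_RL^p(\rn)$ is compactly embedded in $L^q(\rn)$ if and only if
$0<\frac1p-\frac1q<\frac mn$. This is the classical range of Strauss and Lions,
with all endpoint cases decided at once.

\begin{thebibliography}{99}

\bibitem{AF}
R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press,
2003.

\bibitem{AFS}
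C.~O. Alves, G.~M. Figueiredo, and J.~A. Santos, \emph{Strauss and Lions type
results for a class of Orlicz--Sobolev spaces and applications}, Topol. Methods
Nonlinear Anal. \textbf{44} (2014), 435--456.

\bibitem{BS}
C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press,
1988.

\bibitem{Burenkov}
V.~I. Burenkov, \emph{Sobolev spaces on domains}, Teubner, 1998.

\bibitem{CPS}
A.~Cianchi, L.~Pick, and L.~Slav\'ikov\'a, \emph{Higher-order Sobolev embeddings
and isoperimetric inequalities}, Adv. Math. \textbf{273} (2015), 568--650.

\bibitem{Ehrling}
G.~Ehrling, \emph{On a type of eigenvalue problems for certain elliptic
differential operators}, Math. Scand. \textbf{2} (1954), 267--285.

\bibitem{KP}
R.~Kerman and L.~Pick, \emph{Compactness of Sobolev imbeddings involving
rearrangement-invariant norms}, Studia Math. \textbf{186} (2008), 127--160.

\bibitem{Lions}
P.-L. Lions, \emph{Sym\'etrie et compacit\'e dans les espaces de Sobolev},
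J. Funct. Anal. \textbf{49} (1982), 315--334.

\bibitem{Mihula}
Z.~Mihula, \emph{Compact Sobolev embeddings of radially symmetric functions},
Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2503.05922.

\bibitem{MP}
Z.~Mihula and M.~P\'andy, \emph{Uniform decay of function norms},
arXiv:2511.19000.

\bibitem{Pesa}
D.~Pe\v{s}a, \emph{Reduction principle for a certain class of kernel-type
operators}, Math. Nachr. \textbf{293} (2020), 761--773.

\bibitem{Sl12}
L.~Slav\'ikov\'a, \emph{Almost-compact embeddings}, Math. Nachr. \textbf{285}
(2012), 1500--1516.

\bibitem{Sl15}
L.~Slav\'ikov\'a, \emph{Compactness of higher-order Sobolev embeddings}, Publ.
Mat. \textbf{59} (2015), 373--448.

\bibitem{Strauss}
W.~A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm.
Math. Phys. \textbf{55} (1977), 149--162.

\end{thebibliography}

\end{document}
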